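\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[margin=0.75in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Reg}{\textup{Reg}}

\begin{document}
\title{The Friedlander--Milnor Conjecture Modulo Nilpotence and Away from the Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\contentsname}{}
\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field $k$, and let $\ell$ be a prime invertible in $k$. The comparison map
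\[H^*_{\textup{\'et}}(BG;\Fl)\rightarrow H^*(G(k);\Fl)\]
is injective, and its image has a natural complementary ideal $\cI$. The Friedlander--Milnor conjecture says that $\cI=0$. We prove two weaker statements, with no restriction on the field, the rank, or the cohomological degree. First, the restriction of $\cI$ to any finitely generated subgroup of $G(k)$ is nilpotent; the same holds for real algebraic groups. Second, if $\ell$ is not a torsion prime, this restriction is annihilated by a power of the discriminant. For $\SL_2$ and odd $\ell$, it vanishes in all large degrees. The bounds depend on the subgroup, and we do not prove the conjecture itself.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
A flat principal bundle has two kinds of characteristic classes: those of the underlying bundle, and those that depend on the flat structure. With real coefficients, there are many classes of the second kind. Milnor conjectured that with finite coefficients there are none, that is, that a Lie group and its underlying discrete group have classifying spaces with the same mod $\ell$ cohomology \cite{Milnor}. Friedlander gave an algebraic version, in which \'etale cohomology takes the place of singular cohomology \cite{FM}. For a connected reductive group $G$ over an algebraically closed field $k$ and a prime $\ell$ invertible in $k$, it asserts that
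\[\gamma:H^*_{\textup{\'et}}(BG;\Fl)\rightarrow H^*(G(k);\Fl)\]
is an isomorphism. In both settings the comparison map is injective. A complement to its image is the ideal $\cI$ of classes that vanish on every finite $\ell$-subgroup (proposition~\ref{split}), so the conjectures say that $\cI=0$.

For non-solvable groups, the known cases restrict either the field or the degree. Friedlander and Mislin proved the conjecture for $k=\overline{\mathbb{F}}_p$ \cite{FM}. Suslin proved it for the stable general linear group \cite{Suslin}, and Karoubi for the stable orthogonal and symplectic groups \cite{Karoubi}. Homological stability then gives it for classical groups in a range of degrees. For $\GL_n$, the stability theorem of Galatius, Kupers, and Randal-Williams reaches degrees of about $5n/3$ \cite{GKRW}. For $\SL_2(\mathbb{C})$, the conjecture holds through degree three by work of Dupont, Sah, and Suslin; see \cite{Knudson} for an account. Proofs in general have been announced \cite{Morel,Amrani}, but to our knowledge none has been established, and we do not use them.

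In this paper, we keep all fields and all degrees, and weaken the conclusion instead. We prove the following theorems.

\begin{theorem}[Theorem~\ref{main}]
Let $\Pi=G(k)$ with $G$ as above, or let $\Pi=G(\mathbb{R})$ for a linear algebraic group $G$ over $\mathbb{R}$. For every finitely generated subgroup $\Gamma\subset\Pi$, there is an integer $N$ such that every product of $N$ elements of $\cI$ restricts to zero on $\Gamma$.
\end{theorem}

For example, the quotient of $H^*(\GL_n(k);\Fl)$ by the classes that are nilpotent on every finitely generated subgroup is exactly $\Fl[c_1,\hdots,c_n]$ (corollary~\ref{gl}). For the second theorem, let $\Delta\in H^*_{\textup{\'et}}(BG;\Fl)$ be the \textit{discriminant}: the Chern class of the adjoint representation whose restriction to a maximal torus is the product of the roots.

\begin{theorem}[Theorem~\ref{disc}]
Let $G$ be a connected reductive group over $k$, and suppose that $\ell$ is not a torsion prime for $G$. For every finitely generated subgroup $\Gamma\subset G(k)$, there is an integer $N$ such that $\Delta^N\cI$ restricts to zero on $\Gamma$. If $G=\SL_2$ and $\ell$ is odd, then $N$ can be chosen so that every element of $\cI$ of degree greater than $N$ restricts to zero on $\Gamma$.
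\end{theorem}

The hypothesis on $\ell$ always holds for $\GL_n$. Thus, on a finitely generated subgroup, every cohomology class of $\GL_n(k)$ becomes a polynomial in the Chern classes after multiplication by a fixed power of the discriminant. Neither theorem formally implies the other.

The closest earlier work is Quillen's study of equivariant cohomology modulo nilpotence and after localization \cite{Quillen}, and the theory of Farrell cohomology \cite[Chapter X]{Brown}. Wendt has applied the latter to $\SL_2$ over affine curves \cite{Wendt}. These theories concern groups of finite virtual cohomological dimension, a condition that fails for many finitely generated subgroups of $\SL_2(\mathbb{C})$, such as $\mathbb{Z}\wr\mathbb{Z}$. To get around this, we use an idea of Alperin and Shalen \cite{AS}: a finitely generated linear group acts on finitely many buildings in such a way that the stabilizers have algebraic eigenvalues. After enlarging the group and adding one more factor, we obtain stabilizers that are finite extensions of uniquely $\ell$-divisible unipotent groups. Mod $\ell$ cohomology does not see these unipotent groups, and the first theorem follows by Quillen's argument. For the second, we compare the equivariant \'etale cohomology of the flag variety with that of suitable sets of its points. Here we must also control the orbits of the unipotent groups.

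These results fall short of the Friedlander--Milnor conjecture. The integer $N$ grows with the number of buildings needed for $\Gamma$. Consequently, we do not show that the elements of $\cI$ are nilpotent on all of $G(k)$, and we obtain the vanishing of $\cI$ in no new degree. A natural next step would be to find bounds that depend on the cohomological degree in place of $\Gamma$.

Throughout, $\ell$ is invertible in every field considered, and cohomology has coefficients in $\Fl$ unless others are shown. Groups of points carry the discrete topology unless we say otherwise. When a group acts on a cell complex, we require the stabilizer of each cell to fix it pointwise.

\section{Characteristic Classes of Discrete Groups}\label{classes}
In this section, we recall the decomposition that defines $\cI$. It underlies the theorem of Friedlander and Mislin that the conjecture is equivalent to detection on finite subgroups \cite{FM}. We include a proof of the form that we need.

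We consider two situations. In the \textit{algebraic case}, $G$ is a connected reductive group over an algebraically closed field $k$, $\Pi=G(k)$, and $H^*(BG)$ is the \'etale cohomology of the simplicial classifying scheme. In the \textit{real case}, $G$ is a linear algebraic group over $\mathbb{R}$, $\Pi=G(\mathbb{R})$, and $H^*(BG)$ is the singular cohomology of the classifying space of the Lie group $G(\mathbb{R})$. In both cases there is a natural ring homomorphism $\gamma:H^*(BG)\rightarrow H^*(\Pi)$.

\begin{definition}
For a group $\Pi$, let $L^*(\Pi):=\lim_PH^*(P)$, where $P$ runs over the category of finite $\ell$-subgroups of $\Pi$ and homomorphisms induced by conjugation in $\Pi$. Let $\cI$ be the kernel of the restriction map $H^*(\Pi)\rightarrow L^*(\Pi)$.
\end{definition}

\begin{proposition}\label{split}
In both cases, $H^*(BG)\rightarrow L^*(\Pi)$ is an isomorphism. Consequently, $\gamma$ is injective and
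\[H^*(\Pi)=\gamma H^*(BG)\oplus\cI.\]
\end{proposition}

\begin{proof}
Let $K$ be a compact Lie group and $S$ a maximal discrete $\ell$-toral subgroup. The stable elements theorem identifies $H^*(BK)$ with the limit of $H^*(Q)$ over the subgroups $Q\subset S$ and the conjugations in $K$ between them \cite{BLO,Gonzalez}; it goes back to Feshbach \cite{Feshbach}. Each $Q$ is an increasing union of finite $\ell$-groups, and every finite $\ell$-subgroup of $K$ is conjugate into $S$. Hence $H^*(BK)\cong L^*(K)$.

In the real case, take $K$ to be a maximal compact subgroup of $\Pi$. Every finite subgroup of $\Pi$ is conjugate into $K$, so $L^*(\Pi)\rightarrow L^*(K)$ is injective. The composite $H^*(BG)\rightarrow L^*(\Pi)\rightarrow L^*(K)$ is an isomorphism, and the claim follows. By restriction of scalars and Artin's comparison theorem, this also settles the algebraic case for $k=\mathbb{C}$.

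For $k=\overline{\mathbb{F}}_p$, the map $\gamma$ is an isomorphism \cite{FM}. The group $\Pi$ is an increasing union of finite groups, so $H^*(\Pi)\cong L^*(\Pi)$ by the stable elements theorem of Cartan and Eilenberg.

Finally, $G$ descends to the algebraic closure $k_0$ of the prime field, and neither side changes under extension from $k_0$ to $k$. For $H^*(BG)$, this is the invariance of \'etale cohomology under extensions of algebraically closed fields. For $L^*$, let $P$ be a finite $\ell$-group. Since $H^1(P;\mathfrak{g})=0$ for every homomorphism $P\rightarrow G(k)$, the conjugacy classes in the scheme $\textup{Hom}(P,G)_k$ are open, and so each contains a $k_0$-point. Two $k_0$-points that are conjugate over $k$ are conjugate over $k_0$, by the Nullstellensatz. Thus $G(k_0)$ and $G(k)$ have equivalent categories of finite $\ell$-subgroups.
\end{proof}

From now on, we identify $H^*(BG)$ with its image under $\gamma$.

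\section{Actions on Products of Buildings}\label{buildings}
In this section, we construct the finite-dimensional complexes on which both proofs take place. We begin with the groups that will occur as stabilizers.

\begin{lemma}\label{divisible}
Let $V$ be a nilpotent group on which $u\mapsto u^{\ell}$ is bijective.
\begin{enumerate}
\item $H^i(V)=0$ for $i>0$.
\item Suppose that $V$ is normal in $\Sigma$ and that $\Sigma/V$ is a finite $\ell$-group. Then $V$ has a complement $P$ in $\Sigma$. Every finite $\ell$-subgroup of $\Sigma$ is $V$-conjugate into $P$, and $H^*(\Sigma)\rightarrow H^*(P)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u^{\ell}$ is central, then $(gug^{-1})^{\ell}=u^{\ell}$ for all $g$, so $u$ is central. Thus the center $Z$ is a $\mathbb{Z}[1/\ell]$-module. If $u^{\ell}=v^{\ell}z$ with $z\in Z$, then $u=vz^{1/\ell}$, so $V/Z$ satisfies the same hypothesis as $V$. Hence all quotients of the upper central series are $\mathbb{Z}[1/\ell]$-modules.

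Such a module $M$ has the mod $\ell$ cohomology of a point, which gives (1) by induction. Moreover, $H^i(Q;M)=0$ for $i>0$ whenever a finite $\ell$-group $Q$ acts on $M$. By induction, the vanishing of $H^2$ gives a complement, and the vanishing of $H^1$ shows that any two complements are $V$-conjugate. A finite $\ell$-subgroup $Q\subset\Sigma$ meets $V$ trivially. Thus $Q$ and $P\cap VQ$ are both complements to $V$ in $VQ$, and so are $V$-conjugate. The last assertion follows from (1).
\end{proof}

Let $G\subset\SL_n$ be a linear algebraic group over a field $F$. A unipotent element $u\in G(F)$ has a unique unipotent $\ell$-th root, namely
\begin{equation}\label{root}
u^{1/\ell}=\sum_{i=0}^{n-1}\binom{1/\ell}{i}(u-1)^i.
\end{equation}
The coefficients lie in $\mathbb{Z}[1/\ell]$. This root belongs to the Zariski closure of the group generated by $u$: in characteristic zero it lies on the one-parameter subgroup through $u$, and in positive characteristic it is a power of $u$.

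\begin{definition}
A subgroup $V\subset G(F)$ is \textup{saturated} if it consists of unipotent elements and is closed under $u\mapsto u^{1/\ell}$.
\end{definition}

A saturated subgroup is nilpotent by Kolchin's theorem, so lemma~\ref{divisible} applies to it. Its intersection with any algebraic subgroup of $G$ is again saturated. The following proposition adapts the construction of \cite{AS}.

\begin{proposition}\label{action}
Every finitely generated subgroup $\Gamma\subset G(F)$ lies in a subgroup $\Gamma'\subset G(F)$ that acts on a finite-dimensional contractible polysimplicial complex $X$ in such a way that each cell stabilizer has a saturated normal subgroup of finite index.
\end{proposition}

\begin{proof}
Choose a finitely generated subring $A\subset F$ with $1/\ell\in A$ and $\Gamma\subset\SL_n(A)$, and put
\[\Gamma':=G(F)\cap\SL_n(A).\]
Let $F_0$ be the prime field, $R$ the $F_0$-algebra generated by $A$, and $K$ the fraction field of $R$.

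Embed the normalization of $\textup{Spec}\,R$ as a dense open subset of a normal projective $F_0$-variety. Let $v_1,\hdots,v_s$ be the discrete valuations of $K$ attached to the prime divisors in the boundary. They are trivial on $F_0$. An element of $R$ that is integral at every $v_i$ is a regular function on a projective variety, and so is algebraic over $F_0$.

Let $X_i$ be the Bruhat--Tits building of $\SL_n(K)$ for $v_i$. It is a contractible simplicial complex of dimension $n-1$. Its simplices correspond to chains of lattices, and the stabilizer of a simplex consists of the matrices that preserve each lattice of the chain.

Next, choose a maximal ideal of $R$. Its residue field $L$ is finite over $F_0$, and we obtain a homomorphism $\varphi:\Gamma'\rightarrow\SL_n(L)$. In positive characteristic, the image of $\varphi$ is finite. In characteristic zero, it lies in an $S$-arithmetic group, and so has finite virtual cohomological dimension \cite{Serre}. In either case, the image acts with finite stabilizers on a finite-dimensional contractible simplicial complex $X_0$ \cite[Section VIII.11]{Brown}. Put
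\[X:=X_0\times X_1\times\hdots\times X_s.\]

Let $\Sigma\subset\Gamma'$ be the stabilizer of a cell $\sigma_0\times\hdots\times\sigma_s$, and let $V:=\Sigma\cap\ker\varphi$. This is a normal subgroup of finite index in $\Sigma$. Let $u\in V$. The coefficients of the characteristic polynomial of $u$ lie in $R$. They are integral at each $v_i$, since $u$ preserves a lattice, and so they are algebraic over $F_0$. The algebraic elements of $R$ form a field, which maps injectively to $L$. As $\varphi(u)=1$, the characteristic polynomial is $(t-1)^n$. Thus $u$ is unipotent.

By \eqref{root}, the element $u^{1/\ell}\in G(F)$ has entries in $A$ and lies in $\ker\varphi$. Since $\ell$ is a unit for each $v_i$, it preserves every lattice that $u$ preserves. Hence $u^{1/\ell}\in V$, and $V$ is saturated.
\end{proof}

\section{Equivariant Cohomology of the Flag Variety}\label{flags}
In this section, we prove a localization theorem for the stabilizers of proposition~\ref{action}. It will be used only in section~\ref{discriminant}. We work in the algebraic case.

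Let $Y$ be the variety of Borel subgroups of $G$, and let $m=\dim Y$, so that $G$ has $2m$ roots. We write $B_y$ for the Borel subgroup corresponding to $y\in Y(k)$. The discriminant is
\[\Delta:=c_{2m}(\mathfrak{g})\in H^{4m}(BG),\]
where we have fixed an isomorphism $\mu_{\ell}(k)\cong\Fl$. Its restriction to a maximal torus is $\prod_{\alpha}c_1(\alpha)$, the product being over all roots. This is nonzero if $\ell$ is odd or if $G=\GL_n$.

Let $C$ be the complex of global sections of the Godement resolution of the constant \'etale sheaf $\Fl$ on $Y$, formed with respect to the points of $Y(k)$. It is a complex of $G(k)$-modules computing $H^*(Y)$, and $C^0=\Fl^{Y(k)}$. For a subgroup $\Sigma\subset G(k)$ and a $\Sigma$-stable subset $S\subset Y(k)$, evaluation gives a map of complexes $C\rightarrow\Fl^S$. Let $C(S)$ be its cone shifted by $-1$, and put
\[H^*_{\Sigma}(Y):=H^*(\Sigma;C),\qquad H^*_{\Sigma}(S):=H^*(\Sigma;\Fl^S),\qquad H^*_{\Sigma}(Y,S):=H^*(\Sigma;C(S)).\]
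These fit into a long exact sequence of $H^*(\Sigma)$-modules. The first is the \'etale cohomology of the simplicial Borel construction. By Shapiro's lemma, the second is the product of the groups $H^*(\Sigma_y)$ over the orbits in $S$.

A finite $\ell$-subgroup $Q\subset B_y(k)$ has order invertible in $k$, and so lies in a maximal torus $T\subset B_y$. Call $Q$ \textit{regular} if no root is trivial on it. Equivalently, $\dim\mathfrak{g}^Q$ is the rank of $G$, so the notion does not depend on $y$ or $T$. If $Q$ is not regular, then $\Delta$ restricts to zero on $Q$. Define
\[\Reg(\Sigma):=\{y\in Y(k)\mid\Sigma_y\textup{ contains a regular finite $\ell$-subgroup}\}.\]
We first treat finite groups, following Quillen \cite{Quillen}.

\begin{lemma}\label{finite}
Let $P\subset G(k)$ be a finite $\ell$-group. Then $\Reg(P)$ is finite, and $\Delta^{2m+1}$ annihilates $H^*_P(Y,\Reg(P))$. If $G=\SL_2$ and $\ell$ is odd, this cohomology vanishes in degrees greater than $2$.
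\end{lemma}

\begin{proof}
If $Q$ is regular, the tangent space of $Y^Q$ at any point $y$ is $(\mathfrak{g}/\mathfrak{b}_y)^Q=0$. Hence $Y^Q$ is finite, and so is $\Reg(P)$.

Let $j$ be the inclusion of the complement of $\Reg(P)$ in $Y$. Then $H^*_P(Y,\Reg(P))$ is the cohomology of $j_!\Fl$ on the quotient stack $[Y/P]$. Consider the Leray spectral sequence of the map $f$ from this stack to the quotient variety:
\[E_2^{a,b}=H^a(Y/P;R^bf_*j_!\Fl)\implies H^{a+b}_P(Y,\Reg(P)).\]
The stalk of $R^bf_*j_!\Fl$ at the image of $y\in Y(k)$ is zero if $y\in\Reg(P)$, and is $H^b(P_y)$ otherwise. In the latter case $P_y$ is not regular. Hence $\Delta$ acts by zero on all of these sheaves, and so on the $E_2$-page. Since $E_2^{a,b}=0$ for $a>2m$, the class $\Delta^{2m+1}$ annihilates the abutment.

If $G=\SL_2$ and $\ell$ is odd, every nontrivial finite $\ell$-subgroup of a torus is regular. Then $E_2^{a,b}=0$ for $b>0$, which gives the last assertion.
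\end{proof}

To pass to infinite stabilizers, we need to know that a saturated subgroup cannot move one of these special flags to another.

\begin{lemma}\label{orbits}
Let $P\subset G(k)$ be a finite $\ell$-group that normalizes a saturated subgroup $V$. Then each $V$-orbit in $Y(k)$ contains at most one point of $\Reg(P)$.
\end{lemma}

\begin{proof}
Let $O$ be a $V$-orbit, and let $Q\subset P$ be its stabilizer. We first show that $Q$ fixes a point of $O$. For $y\in O$, the group $(VQ)_y$ maps onto $Q$, with saturated kernel $V_y=V\cap B_y(k)$. By lemma~\ref{divisible}, this extension splits, and the resulting complement to $V$ in $VQ$ is $V$-conjugate to $Q$. Hence $Q$ fixes some $z\in O$.

Now let $y\in O\cap\Reg(P)$. We show that $y=z$. The group $E:=P_y$ is regular and contained in $Q$, so it fixes both $y$ and $z$. Write $z=vy$ with $v\in V$. Then $E$ and $v^{-1}Ev$ are complements to $V_y$ in $(VE)_y$, and so are $V_y$-conjugate. After multiplying $v$ on the right by an element of $V_y$, we may therefore assume that $v$ normalizes $E$. Then $[v,E]\subset V\cap E=1$, so $v$ centralizes $E$. By \eqref{root}, so do all the roots $v^{1/\ell^a}$.

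Since $E$ is regular, the identity component of $Z_G(E)$ is a maximal torus $T$. The group of components of $Z_G(E)$ is an $\ell$-group. Indeed, this holds for the centralizer of an element of $\ell$-power order in a connected reductive group \cite[Corollary 2.16]{Steinberg}, and the case of $E\subset T$ follows by induction on the number of generators. As $v$ is infinitely $\ell$-divisible in $Z_G(E)(k)$, it lies in $T(k)$. It is also unipotent, so $v=1$.
\end{proof}

\begin{proposition}\label{local}
Suppose that $\Sigma\subset G(k)$ has a saturated normal subgroup of finite index. Then $\Delta^{2m+2}$ annihilates $H^*_{\Sigma}(Y,\Reg(\Sigma))$. If $G=\SL_2$ and $\ell$ is odd, this cohomology vanishes in degrees greater than $2$.
\end{proposition}

\begin{proof}
Let $V$ be the saturated subgroup, and let $\Sigma'$ be the preimage of a Sylow $\ell$-subgroup of $\Sigma/V$. By lemma~\ref{divisible}, $\Sigma'=V\rtimes P$ for a finite $\ell$-group $P$. Put
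\[S:=\Reg(\Sigma),\qquad S_0:=\Reg(P),\qquad S_1:=V\cdot S_0\subset S.\]
The index of $\Sigma'$ is prime to $\ell$, so $H^*_{\Sigma}(Y,S)\rightarrow H^*_{\Sigma'}(Y,S)$ is injective. We bound the target using the exact sequence
\begin{equation}\label{triple}
H^{*-1}_{\Sigma'}(S\setminus S_1)\rightarrow H^*_{\Sigma'}(Y,S)\rightarrow H^*_{\Sigma'}(Y,S_1).
\end{equation}

Consider first the term on the left. Let $y\in S\setminus S_1$. By lemma~\ref{divisible}, $\Sigma'_y=V_y\rtimes Q$ for a finite $\ell$-group $Q$, we have $H^*(\Sigma'_y)\cong H^*(Q)$, and $vQv^{-1}\subset P$ for some $v\in V$. If $Q$ were regular, then $vy$ would lie in $S_0$, contrary to $y\notin S_1$. Hence $\Delta$ vanishes on $\Sigma'_y$, and so annihilates the term on the left. If $G=\SL_2$ and $\ell$ is odd, then $Q=1$, and this term is concentrated in degree $*=1$.

For the term on the right, we claim that restriction gives an isomorphism
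\[H^*_{\Sigma'}(Y,S_1)\cong H^*_P(Y,S_0).\]
Since $G$ is connected, $G(k)$ acts trivially on $H^*(Y)$. Since $H^*(\Sigma')\cong H^*(P)$, the hypercohomology spectral sequences give $H^*_{\Sigma'}(Y)\cong H^*_P(Y)$. Next, suppose that $vgy=y'$ with $y,y'\in S_0$, $v\in V$, and $g\in P$. Then $gy=y'$ by lemma~\ref{orbits}. Hence the $P$-orbits in $S_0$ correspond bijectively to the $\Sigma'$-orbits in $S_1$, and $\Sigma'_y=V_y\rtimes P_y$ for $y\in S_0$. Lemma~\ref{divisible} now gives $H^*_{\Sigma'}(S_1)\cong H^*_P(S_0)$, and the claim follows from the five lemma.

Both assertions follow from \eqref{triple} and lemma~\ref{finite}.
\end{proof}

\section{Proof of the Main Theorem}\label{maintheorem}
In this section, we prove that the Friedlander--Milnor conjecture holds modulo classes that are nilpotent on finitely generated subgroups. We allow both the algebraic case and the real case.

\begin{theorem}\label{main}
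For every finitely generated subgroup $\Gamma\subset\Pi$, there is an integer $N$ such that $\cI^N$ restricts to zero on $\Gamma$.
\end{theorem}

\begin{proof}
Choose $\Gamma'$ and $X$ as in proposition~\ref{action}, and let $d=\dim X$. We show that $N=d+1$ works.

Let $\Sigma$ be a cell stabilizer. By lemma~\ref{divisible}, it has a subgroup $V\rtimes P$ of finite index prime to $\ell$, with $V$ saturated and $P$ a finite $\ell$-group. The restriction $H^*(\Sigma)\rightarrow H^*(V\rtimes P)\cong H^*(P)$ is injective. Therefore every element of $\cI$ vanishes on $\Sigma$.

For $0\leq i\leq d$, let $U_i\subset X$ be the union of the open stars of the barycenters of the $i$-cells, taken in the barycentric subdivision. The sets $U_i$ are $\Gamma'$-invariant and cover $X$. The stars making up $U_i$ are disjoint, so $U_i$ maps equivariantly to the discrete set of $i$-cells. It follows that every element of $\cI$ vanishes in $H^*_{\Gamma'}(U_i)$, and so lifts to $H^*_{\Gamma'}(X,U_i)$.

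Given $x_0,\hdots,x_d\in\cI$, lift $x_i$ to $H^*_{\Gamma'}(X,U_i)$. The product of these lifts lies in
\[H^*_{\Gamma'}(X,U_0\cup\hdots\cup U_d)=0.\]
Thus $x_0\cdots x_d$ vanishes in $H^*_{\Gamma'}(X)$. Since $X$ is contractible, this group is $H^*(\Gamma')$, and we conclude by restricting to $\Gamma$.
\end{proof}

Call a class in $H^*(\Pi)$ \textit{locally nilpotent} if its restriction to every finitely generated subgroup is nilpotent. These classes form an ideal $\mathcal{N}$, and the theorem shows that $\cI\subset\mathcal{N}$.

\begin{corollary}\label{gl}
The map $H^*(BG)\rightarrow H^*(\Pi)/\mathcal{N}$ is surjective. In particular,
\[H^*(\GL_n(k);\Fl)/\mathcal{N}\cong\Fl[c_1,\hdots,c_n]\qquad\textup{and}\qquad H^*(\GL_n(\mathbb{R});\mathbb{F}_2)/\mathcal{N}\cong\mathbb{F}_2[w_1,\hdots,w_n].\]
\end{corollary}

\begin{proof}
Surjectivity follows from proposition~\ref{split} and theorem~\ref{main}. A nonzero polynomial in the Chern classes is not nilpotent on the diagonal subgroup $\mu_{\ell}(k)^n$. Likewise, a nonzero polynomial in the Stiefel--Whitney classes is not nilpotent on $\{\pm1\}^n$.
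\end{proof}

\section{Inverting the Discriminant}\label{discriminant}
We return to the algebraic case. Recall that $\ell$ is \textit{not a torsion prime} for $G$ if the characteristic homomorphism $H^*(BT)\rightarrow H^*(Y)$ is surjective, where $T$ is a maximal torus. This holds for all $\ell$ when $G$ is $\GL_n$ or $\SL_n$, and for all $\ell\geq7$ when $G$ is semisimple and simply connected \cite{Demazure}.

\begin{theorem}\label{disc}
Suppose that $\ell$ is not a torsion prime for $G$. Let $\Gamma\subset G(k)$ be finitely generated, and let $d$ be the dimension of a complex $X$ as in proposition~\ref{action}.
\begin{enumerate}
\item The ideal $\Delta^{(d+1)(2m+2)}\cI$ restricts to zero on $\Gamma$.
\item If $G=\SL_2$ and $\ell$ is odd, every element of $\cI$ of degree greater than $d+2$ restricts to zero on $\Gamma$.
\end{enumerate}
\end{theorem}

The proof compares the flag variety with its set of points. The following lemma says that the variety detects every class, while its set of points detects no class in $\cI$.

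\begin{lemma}\label{detect}
Let $\Gamma'$ be any subgroup of $G(k)$. Under the hypothesis of the theorem, $H^*(\Gamma')\rightarrow H^*_{\Gamma'}(Y)$ is injective. On the other hand, $\cI$ maps to zero in $H^*_{\Gamma'}(Y(k))$.
\end{lemma}

\begin{proof}
Let $B\supset T$ be a Borel subgroup. The $G$-equivariant \'etale cohomology of $Y$ is $H^*(BB)=H^*(BT)$, so the characteristic homomorphism factors through $H^*_{\Gamma'}(Y)$. Hence $H^*_{\Gamma'}(Y)\rightarrow H^*(Y)$ is surjective. The multiplicative spectral sequence
\[H^*(\Gamma')\otimes H^*(Y)\implies H^*_{\Gamma'}(Y)\]
therefore degenerates, which proves the first assertion.

The second map factors through $H^*_{G(k)}(Y(k))=H^*(B(k))$. The points of the unipotent radical of $B$ form a saturated subgroup, so $H^*(B(k))\cong H^*(T(k))$. The group $T(k)$ is the product of its $\ell$-primary torsion subgroup and a $\mathbb{Z}[1/\ell]$-module. Thus $H^*(T(k))\cong\lim_aH^*(T(k)[\ell^a])$, and $\cI$ maps to zero there by definition.
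\end{proof}

\begin{proof}[Proof of theorem~\ref{disc}]
Let $\Gamma'$ act on $X$ as in proposition~\ref{action}. For a cell $\sigma$ of $X$, put $S_{\sigma}:=\Reg(\Gamma'_{\sigma})$. If $\tau$ is a face of $\sigma$, then $\Gamma'_{\sigma}\subset\Gamma'_{\tau}$, and so $S_{\sigma}\subset S_{\tau}$. Hence
\[Z:=\bigcup_{\sigma}\sigma\times S_{\sigma}\]
is a $\Gamma'$-invariant subcomplex of $X\times Y(k)$, where $Y(k)$ is discrete. Its cells over $\sigma$ are indexed by $S_{\sigma}$. Evaluation defines a map of complexes of $\Gamma'$-modules
\[C^*(X;C)\rightarrow C^*(Z;\Fl),\]
where we use cellular cochains. Let $D$ be its cone shifted by $-1$. Since $X$ is contractible, we obtain an exact sequence of $H^*(\Gamma')$-modules
\begin{equation}\label{global}
H^*(\Gamma';D)\rightarrow H^*_{\Gamma'}(Y)\rightarrow H^*_{\Gamma'}(Z).
\end{equation}

Filter $D$ by the skeleta of $X$. The $a$-th graded piece is the product of the complexes $C(S_{\sigma})[-a]$ over the $a$-cells $\sigma$. By Shapiro's lemma, we obtain a spectral sequence of $H^*(\Gamma')$-modules
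\[E_1^{a,b}=\prod_{\sigma}H^b_{\Gamma'_{\sigma}}(Y,S_{\sigma})\implies H^{a+b}(\Gamma';D),\qquad 0\leq a\leq d,\]
where $\sigma$ now runs over representatives of the orbits of $a$-cells. By proposition~\ref{local}, $\Delta^{2m+2}$ annihilates the $E_1$-page. There are $d+1$ columns, so $\Delta^{(d+1)(2m+2)}$ annihilates $H^*(\Gamma';D)$. If $G=\SL_2$ and $\ell$ is odd, the same proposition gives $E_1^{a,b}=0$ for $b>2$, and so $H^i(\Gamma';D)=0$ for $i>d+2$.

Now let $x\in\cI$. The projection $Z\rightarrow Y(k)$ is equivariant, so $x$ vanishes in $H^*_{\Gamma'}(Z)$ by lemma~\ref{detect}. By \eqref{global}, the image of $x$ in $H^*_{\Gamma'}(Y)$ comes from $H^*(\Gamma';D)$. It is therefore annihilated by $\Delta^{(d+1)(2m+2)}$, and in the situation of (2) it is zero. Since $H^*(\Gamma')\rightarrow H^*_{\Gamma'}(Y)$ is injective, the same is true of the restriction of $x$ to $\Gamma'$, and hence to $\Gamma$.
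\end{proof}

\begin{corollary}
Let $\Gamma\subset\GL_n(k)$ be finitely generated. There is an integer $N$ such that, for every $x\in H^*(\GL_n(k))$, the class $\Delta^Nx$ agrees on $\Gamma$ with a polynomial in $c_1,\hdots,c_n$.
\end{corollary}

\begin{proof}
Decompose $x$ as in proposition~\ref{split}, and apply theorem~\ref{disc} to its component in $\cI$.
\end{proof}

\begin{remark}
\textup{The bounds are effective: $d=s(n-1)+\dim X_0$, in the notation of the proof of proposition~\ref{action}. In positive characteristic, $X_0$ may be taken to be a point. The subgroup $\Gamma$ then enters only through the number $s$ of boundary divisors, and the bounds are independent of $\ell$.}
\end{remark}

\end{document}
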